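\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\ez}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $HW^{2,2}_{\loc}$-regularity]
{A short proof of the $HW^{2,2}_{\loc}$-regularity of $p$-harmonic functions in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Peng and Zhou proved that $p$-harmonic functions in $\Hn$ belong to
$HW^{2,2}_{\loc}$ if $n=1$ and $1<p\le4$, or if $n\ge2$ and $1<p<3+\frac1{n-1}$.
We give a short proof of their theorem, with a stronger estimate.
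It applies one integration by parts formula twice, and uses no earlier result
on gradient regularity in $\Hn$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in the Heisenberg group $\Hn$, $n\ge1$, and let $1<p<\infty$.
We write $Xu=(X_1u,\dots,X_{2n}u)$ for the horizontal gradient and
$XXu=(X_iX_ju)_{1\le i,j\le 2n}$ for the horizontal Hessian.
A function $u\in HW^{1,p}_{\loc}(\Omega)$ is \emph{$p$-harmonic} if
\begin{equation}\label{plap}
\int_\Omega |Xu|^{p-2}\langle Xu,X\phi\rangle\,dx=0\qquad\forall\phi\in C_c^\infty(\Omega).
\end{equation}

Such functions are locally H\"older continuous by Capogna, Danielli and Garofalo \cite{cdg}.
The regularity of $Xu$ is a much harder matter. After work of Capogna \cite{c97},
Manfredi and Mingione \cite{mm}, and Mingione, Zatorska-Goldstein and Zhong \cite{mzz},
its local boundedness and H\"older continuity were obtained for all $p$ by
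Zhong \cite{z} and by Mukherjee and Zhong \cite{mz}.

As for second derivatives, Domokos and Manfredi \cite{dm} proved that $XXu\in L^2_{\loc}$
for $p$ in an explicit interval near $2$. Liu, Peng and Zhou \cite{lpz} reached the range
\begin{equation}\label{range}
1<p\le4\ \text{ if } n=1,\qquad 1<p<3+\frac1{n-1}\ \text{ if } n\ge2.
\end{equation}
For $n\ge2$ this is the range found by Manfredi and Weitsman \cite{mw} in $\R^{2n}$.
Yu \cite{yu} proved an analogue on ${\rm SU}(3)$.

The purpose of this note is to give a short proof of the theorem of \cite{lpz}, in the following
slightly stronger form.

\begin{thm}\label{thm1}
Let $p$ satisfy \eqref{range} and let $u$ be $p$-harmonic in $\Omega\subset\Hn$.
Then $u\in HW^{2,2}_{\loc}(\Omega)$. Given $\phi\in C_c^\infty(\Omega)$, put
$m_r=\int_{\spt\phi}|Xu|^r\,dx$, with $m_0=|\spt\phi|$. Then $m_r<\infty$ for $0\le r\le p+2$, and
\begin{equation}\label{main}
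\int_\Omega|XXu|^2\phi^2\,dx\le C\|X\phi\|_{L^\infty}^2\,(m_p\,m_{4-p})^{1/2}.
\end{equation}
In particular, with $K_\phi=\|X\phi\|^2_{L^\infty}+\|\phi T\phi\|_{L^\infty}$,
\begin{equation}\label{old}
\int_\Omega|XXu|^2\phi^2\,dx\le
\begin{cases}
CK_\phi\,(m_{2-p}\,m_{p+2})^{1/2}&\text{if } p\le2,\\[2pt]
CK_\phi\,m_{4-p}^{1/2}\,(m_{p+2}\,m_{p-2})^{1/4}&\text{if } p>2.
\end{cases}
\end{equation}
\end{thm}

Here and below, $C$ is a positive constant that depends only on $n$ and $p$ and may change at each
occurrence. The bounds \eqref{old} are those of \cite[Theorem 1.1]{lpz}, except that the bound for
$p>2$ has there the additional term $C\int|u|^2|XX\phi|^2\,dx$.

\begin{rem}
The proof in \cite{lpz} rests on the sharp Hessian inequality of \cite{dm}, the fundamental
inequality of Dong, Peng, Zhang and Zhou \cite{dpzz}, and the smoothness of solutions to the
nondegenerate subelliptic equation. It also takes four results from Zhong \cite{z}: two families of
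Caccioppoli inequalities, the weighted higher integrability of $Tu$, and the Lipschitz estimate.
Of all this we keep only the simplest Caccioppoli inequality for $Tu$, which is proved in a few
lines in Lemma \ref{ibp}. The only regularity results we quote are the local boundedness of $u$ and
the classical smoothness theorem for nondegenerate equations in Euclidean space.
Both are stated in Section \ref{pre}.
\end{rem}

We now outline the proof. For $0<\ez\le1$ we add the vector field $X_0=\ez T$ to the horizontal
frame and write
\[
\nabla v=(X_0v,\dots,X_{2n}v),\qquad \dv V=\sum_{i=0}^{2n}X_iV_i,\qquad
\nabla V=(X_iV_j)_{0\le i,j\le2n},
\]
together with $\Delta v=\dv\nabla v$ and $\nabla^2v=\nabla(\nabla v)$.
These operators depend on $\ez$, and the matrix $\nabla^2v$ need not be symmetric.
We approximate $u$ by solutions of
\begin{equation}\label{reg}
\dv(w^{p-2}\nabla v)=0\quad\text{in }U\Subset\Omega,\qquad\text{where } w=(\ez+|\nabla v|^2)^{1/2}.
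\end{equation}
Theorem \ref{thm1} is obtained by letting $\ez\to0$ in the following result.

\begin{thm}\label{thm2}
Let $p$ satisfy \eqref{range}, and let $v\in C^\infty(U)$ be a bounded solution of \eqref{reg}.
Given $\phi\in C_c^\infty(U)$, put $L=\|\nabla\phi\|_{L^\infty}$ and $M_r=\int_{\spt\phi}w^r\,dx$. Then
\begin{align}
\int_U|\nabla^2v|^2\phi^2\,dx&\le CL^2(M_pM_{4-p})^{1/2}
   +C\ez\int_Uw^{p-2}|\nabla Tv|^2\phi^2\,dx,\label{a}\\
\int_Uw^{p-2}|\nabla Tv|^2\phi^4\,dx&\le CL^4M_p,\label{b}\\
\int_Uw^{p+2}\phi^2\,dx&\le\big(1+CL^2\|v\|^2_{L^\infty}\big)M_p.\label{c}
\end{align}
\end{thm}

The main step is to bound the integral of
$[\langle\nabla V,\nabla^2v\rangle-\dv V\,\Delta v]\phi^2$ for an \emph{arbitrary} field $V$
(Lemma \ref{ibp}). Since the Hessian is not symmetrized, only one commutator appears.
The choice $V=w^{p-2}\nabla v$ bounds the weighted Hessian. The choice $V=\nabla v$ then bounds the
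integral of $|\nabla^2v|^2-(\Delta v)^2$, and this quantity controls the whole of $|\nabla^2v|^2$
pointwise, up to an error of order $\ez$ (Lemma \ref{cordes}).

Several of the ideas come from earlier work. The plan of combining a pointwise and an integral bound,
and the use of the Cauchy--Schwarz inequality that produces the exponent $4-p$, are those of
\cite{lpz}. The matrix computation in Section \ref{point} is due to Cordes \cite{co}; it was applied
to the $p$-Laplacian in \cite{mw,dm}. Identity \eqref{bochner} is a polarized Bochner formula; compare
\cite{cm,g} and, in $\R^n$, \cite{hs}. Inequality \eqref{cacc} is standard \cite{mm,z}.
The idea of using it to control the commutator is Zhong's: our weighted Hessian bound is in essence the
argument of \cite[Lemma 3.5]{z} run without the factor $|Tu|^\beta$, $\beta\ge2$, in which case it
closes at once. The Riemannian approximation \eqref{reg} is used in \cite{cclo,ccg}, and the
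interpolation behind \eqref{c} can be found in \cite[Section 2]{ccg}.

\section{Preliminaries}\label{pre}

We identify $\Hn$ with $\R^{2n}\times\R$, with the product
\[
(x,t)(x',t')=\Big(x+x',\ t+t'+\frac12\sum_{i=1}^n(x_ix'_{i+n}-x_{i+n}x'_i)\Big)
\]
and the left invariant vector fields
\[
X_i=\partial_{x_i}-\frac{x_{i+n}}2\partial_t,\qquad
X_{i+n}=\partial_{x_{i+n}}+\frac{x_i}2\partial_t\quad(1\le i\le n),\qquad T=\partial_t .
\]
These fields are divergence free for Lebesgue measure $dx$. The space $HW^{k,p}$ consists of the
functions whose distributional horizontal derivatives of order at most $k$ lie in $L^p$.
For matrices, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Hilbert--Schmidt product and norm.

The only nonzero brackets are $[X_i,X_{i+n}]=-[X_{i+n},X_i]=T$ for $1\le i\le n$. Hence
$[\Delta,X_0]=0$, $[\Delta,X_i]=-2X_{i+n}T$ and $[\Delta,X_{i+n}]=2X_iT$, so every smooth $v$ satisfies
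\begin{equation}\label{comm}
|Tv|\le2|\nabla^2v|,\qquad|\Delta\nabla v-\nabla\Delta v|\le2|\nabla Tv|.
\end{equation}
For any vector field $Y$, the chain rule gives
\begin{equation}\label{chain}
Y(w^{p-2}\nabla v)=w^{p-2}A\,Y\nabla v,\qquad A=I+(p-2)\frac{\nabla v\otimes\nabla v}{w^2}.
\end{equation}
The matrix $A$ is symmetric, and its eigenvalues lie between $\min\{1,p-1\}$ and $\max\{1,p-1\}$.

We quote two classical facts.
\begin{itemize}
\item[(F1)] For $1<p\le4$, $p$-harmonic functions in $\Omega\subset\Hn$ are locally bounded \cite{cdg}.
\item[(F2)] Let $1<p<\infty$ and $\ez>0$. Let $G$ be a smooth field of symmetric positive definite
matrices on an open set $U\subset\R^N$, and let $D$ be the Euclidean gradient. Then every bounded
weak solution $v\in W^{1,p}(U)$ of
\[
D\cdot\big[(\ez+\langle GDv,Dv\rangle)^{\frac{p-2}2}GDv\big]=0
\]
is smooth in $U$. See \cite[Chapter 4]{lu}, or combine the $C^{1,\alpha}$ theorem of \cite{t} with
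Schauder theory.
\end{itemize}
Since $X_0,\dots,X_{2n}$ is a smooth frame of $\R^{2n+1}$, equation \eqref{reg} has the form in (F2).
We need no uniformity in $\ez$ from (F2).

\begin{lem}\label{approx}
Let $1<p\le4$, let $u$ be $p$-harmonic in $\Omega$, and let $U\Subset\Omega$ be open.
There are numbers $\ez_k\to0$ and uniformly bounded solutions $v_k\in C^\infty(U)$ of \eqref{reg} with
$\ez=\ez_k$ such that
\[
Xv_k\to Xu\quad\text{and}\quad w_k:=(\ez_k+|\nabla v_k|^2)^{1/2}\to|Xu|\qquad\text{in }L^p(U).
\]
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^p(U)$. Mollifying $u$ by group convolution gives functions $g_k$,
smooth near $\overline U$, with $\|Xg_k-Xu\|\to0$. By (F1), $|g_k|\le B$ in $U$ for some $B$
independent of $k$. Choose $0<\ez_k\le1/k$ with $\ez_k\|Tg_k\|\le1/k$.
For $\ez=\ez_k$, the functional $\int_U(\ez+|\nabla v|^2)^{p/2}\,dx$ is coercive and strictly convex on
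$g_k+W_0^{1,p}(U)$, so it has a unique minimizer $v_k$. Truncation at $\pm B$ does not increase the
functional, so $|v_k|\le B$. The Euler--Lagrange equation is \eqref{reg}, and $v_k$ is smooth by (F2).

Comparing $v_k$ with $g_k$, we find
\begin{equation}\label{upper}
\|Xv_k\|\le\|w_k\|\le\|Xu\|+o(1).
\end{equation}
Testing \eqref{plap} with $v_k-g_k\in W^{1,p}_0(U)$, we find
\[
\int_U|Xu|^{p-2}\langle Xu,Xv_k\rangle\,dx=\int_U|Xu|^{p-2}\langle Xu,Xg_k\rangle\,dx\to\|Xu\|^p,
\]
so $\|Xu+Xv_k\|\ge2\|Xu\|-o(1)$ by H\"older's inequality. By \eqref{upper} and the uniform convexity of
$L^p(U;\R^{2n})$, it follows that $\|Xv_k-Xu\|\to0$. Using \eqref{upper} again,
$\int_U(w_k-|Xv_k|)^p\,dx\le\|w_k\|^p-\|Xv_k\|^p\to0$.
\end{proof}

\section{A pointwise bound for $|\nabla^2v|^2$ via $|\nabla^2v|^2-(\Delta v)^2$}\label{point}

The condition $(n-1)(p-2)<n$, which is part of \eqref{range}, enters only through the next lemma.

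\begin{lem}\label{cordes}
Let $p$ satisfy \eqref{range} and let $v\in C^\infty(U)$ solve \eqref{reg}.
There is $\theta=\theta(n,p)\in[0,1)$ such that
\[
(1-\theta)|\nabla^2v|^2\le|\nabla^2v|^2-(\Delta v)^2+C\ez\,w^{p-2}|\nabla Tv|^2\quad\text{in }U.
\]
\end{lem}

\begin{proof}
Fix a point of $U$. By \eqref{chain}, equation \eqref{reg} says that $\langle A,\nabla^2v\rangle=0$. Thus
\[
\Delta v=\langle I-\lambda A,\nabla^2v\rangle\qquad\text{for every }\lambda\in\R.
\]
If $p\le2$, then $\lambda=1$ gives $|\Delta v|\le(2-p)|\nabla^2v|$, and we take $\theta=(2-p)^2$.

Let $p>2$. The horizontal block $A'=(A_{ij})_{1\le i,j\le2n}$ has eigenvalues $1,\dots,1,1+s$, where
$s=(p-2)|Xv|^2/w^2\in[0,p-2]$. For $\lambda=\tr A'/|A'|^2\in(0,1]$ we get
\[
|I_{2n}-\lambda A'|^2=2n-\frac{(2n+s)^2}{2n+2s+s^2}=1-\frac{2(1+s)\,[n-(n-1)s]}{2n+2s+s^2}.
\]
Since $(n-1)(p-2)<n$, the maximum $\theta^2$ of this expression over $0\le s\le p-2$ is less than $1$.
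The entries of $\nabla^2v$ outside the horizontal block are $X_0X_jv=X_jX_0v=\ez X_jTv$, $0\le j\le 2n$.
Therefore
\[
|\Delta v|\le\theta|\nabla^2v|+C\ez|\nabla Tv|.
\]
As $(\theta a+b)^2\le\theta a^2+b^2/(1-\theta)$, this gives
$(\Delta v)^2\le\theta|\nabla^2v|^2+C\ez^2|\nabla Tv|^2$.
Finally, $\ez\le\ez^{(p-2)/2}\le w^{p-2}$ because $2<p\le4$.
\end{proof}

\section{An integral bound for $|\nabla^2v|^2-(\Delta v)^2$}\label{integral}

In this section $1<p<\infty$, $v\in C^\infty(U)$ solves \eqref{reg}, and $\phi\in C^\infty_c(U)$.
We keep the notation $L$, $M_r$ of Theorem \ref{thm2}, and introduce the finite quantities
\[
E=\int_Uw^{p-2}|\nabla^2v|^2\phi^2\,dx,\qquad F=\int_Uw^{p-2}|\nabla Tv|^2\phi^4\,dx.
\]

\begin{lem}\label{key}
We have $E\le CL^2M_p$ and
\[
\int_U\big[|\nabla^2v|^2-(\Delta v)^2\big]\phi^2\,dx\le CL^2(M_pM_{4-p})^{1/2}.
\]
\end{lem}

Both bounds come from inequality \eqref{master} below.

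\begin{lem}\label{ibp}
We have
\begin{equation}\label{cacc}
F\le CL^2E,
\end{equation}
and, for every $V\in C^\infty(U;\R^{2n+1})$,
\begin{equation}\label{master}
\int_U\big[\langle\nabla V,\nabla^2v\rangle-\dv V\,\Delta v\big]\phi^2\,dx
\le CLE^{1/2}\Big(\int_{\spt\phi}w^{2-p}|V|^2\,dx\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Since $T$ commutes with every $X_i$, \eqref{reg} and \eqref{chain} give $\dv(w^{p-2}A\nabla Tv)=0$.
Test this equation with $\phi^4Tv$. The bounds on $A$ and the inequality $|Tv|\le2|\nabla^2v|$ yield
\[
F\le C\int_Uw^{p-2}|\nabla Tv|\,|Tv|\,|\phi|^3|\nabla\phi|\,dx\le CLF^{1/2}E^{1/2},
\]
which proves \eqref{cacc}.

Next, the product rule gives
\begin{align*}
\sum_{i,j=0}^{2n}X_i(V_j\,X_iX_jv)&=\langle\nabla V,\nabla^2v\rangle+\langle V,\Delta\nabla v\rangle,\\
\sum_{i=0}^{2n}X_i(V_i\,\Delta v)&=\dv V\,\Delta v+\langle V,\nabla\Delta v\rangle.
\end{align*}
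Subtracting, we obtain
\begin{equation}\label{bochner}
\langle\nabla V,\nabla^2v\rangle-\dv V\,\Delta v
=\dv\big[(\nabla^2v)V-(\Delta v)V\big]-\langle V,\Delta\nabla v-\nabla\Delta v\rangle.
\end{equation}
Multiply by $\phi^2$ and integrate the divergence by parts. By \eqref{comm} and the Cauchy--Schwarz
inequality, the left side of \eqref{master} is at most
\begin{align*}
&C\int_U|V|\big(|\nabla^2v|\,|\phi|\,|\nabla\phi|+|\nabla Tv|\,\phi^2\big)\,dx\\
&\qquad\le C\big(LE^{1/2}+F^{1/2}\big)\Big(\int_{\spt\phi}w^{2-p}|V|^2\,dx\Big)^{1/2}.
\end{align*}
Now \eqref{master} follows from \eqref{cacc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
First take $V=w^{p-2}\nabla v$. Then $\dv V=0$, $w^{2-p}|V|^2\le w^p$ and, by \eqref{chain},
\[
\langle\nabla V,\nabla^2v\rangle=w^{p-2}\sum_{i=0}^{2n}\langle AX_i\nabla v,X_i\nabla v\rangle
\ge\min\{1,p-1\}\,w^{p-2}|\nabla^2v|^2.
\]
So \eqref{master} gives $E\le CLE^{1/2}M_p^{1/2}$, that is, $E\le CL^2M_p$.

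Now take $V=\nabla v$. Then $w^{2-p}|V|^2\le w^{4-p}$, and \eqref{master} gives
\[
\int_U\big[|\nabla^2v|^2-(\Delta v)^2\big]\phi^2\,dx\le CLE^{1/2}M_{4-p}^{1/2}
\le CL^2(M_pM_{4-p})^{1/2}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Multiply the inequality of Lemma \ref{cordes} by $\phi^2$, integrate, and apply Lemma \ref{key}.
This gives \eqref{a}. Estimate \eqref{b} follows from \eqref{cacc} and $E\le CL^2M_p$.

For \eqref{c}, put $J=\int_Uw^p|\nabla v|^2\phi^2\,dx$ and test \eqref{reg} with $vw^2\phi^2$.
Since $|\nabla(w^2)|\le2w|\nabla^2v|$, we get
\begin{align*}
J&\le2\|v\|_{L^\infty}\int_Uw^{p-1}|\nabla v|\big(|\nabla^2v|\,\phi^2+w\,|\phi|\,|\nabla\phi|\big)\,dx\\
&\le2\|v\|_{L^\infty}J^{1/2}\big(E^{1/2}+LM_p^{1/2}\big).
\end{align*}
Hence $J\le CL^2\|v\|^2_{L^\infty}M_p$. It remains to note that $\int_Uw^{p+2}\phi^2\,dx
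=J+\ez\int_Uw^p\phi^2\,dx$. This proves \eqref{c} when $|\phi|\le1$, which is the only case we use;
for a general $\phi$, the summand $1$ in \eqref{c} is to be read as $\|\phi\|_{L^\infty}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\phi\in C_c^\infty(\Omega)$ and put $S=\spt\phi$. Choose an open set $U$ with
$S\subset U\Subset\Omega$, and $\psi\in C_c^\infty(U)$ with $0\le\psi\le1$ and $\psi=1$ on $S$.
Since \eqref{range} implies $p\le4$, we may take $\ez_k$, $v_k$, $w_k$ from Lemma \ref{approx}.
Applying \eqref{b} and \eqref{c} with the cutoff $\psi$, we see that
\[
\sup_k\int_S\big(w_k^{p-2}|\nabla Tv_k|^2+w_k^{p+2}\big)\,dx<\infty .
\]
So the last term of \eqref{a}, written for $v_k$ and $\phi$, tends to $0$.
Moreover, $w_k$ is bounded in $L^{p+2}(S)$ and tends to $|Xu|$ in $L^p(S)$.
By Fatou's lemma and Vitali's theorem, $m_{p+2}<\infty$ and
\[
\int_Sw_k^r\,dx\to m_r\qquad\text{for }0\le r<p+2.
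\]
This covers $r=p$ and also $r=4-p$, because $1<p\le4$. Since
$\|\nabla\phi\|_{L^\infty}\to\|X\phi\|_{L^\infty}$ as $\ez\to0$, estimate \eqref{a} gives
\[
\limsup_{k\to\infty}\int_U|XXv_k|^2\phi^2\,dx\le C\|X\phi\|_{L^\infty}^2(m_p\,m_{4-p})^{1/2}<\infty.
\]
As $Xv_k\to Xu$ in $L^p(U)$, we have $\phi\,XXv_k\to\phi\,XXu$ in the sense of distributions, and hence
weakly in $L^2(U)$. Thus $\phi\,XXu\in L^2$, and \eqref{main} holds by lower semicontinuity of the norm.
Since $\phi$ is arbitrary, $u$ is locally bounded and $m_2<\infty$, we conclude that
$u\in HW^{2,2}_{\loc}(\Omega)$.

Finally, \eqref{old} follows from \eqref{main} by H\"older's inequality.
If $p>2$, use $m_p\le(m_{p+2}\,m_{p-2})^{1/2}$. If $1<p\le2$, multiply the inequalities
\[
m_p\le m_{2-p}^{1/p}\,m_{p+2}^{1-1/p},\qquad m_{4-p}\le m_{2-p}^{1-1/p}\,m_{p+2}^{1/p}
\]
to get $m_p\,m_{4-p}\le m_{2-p}\,m_{p+2}$.
\end{proof}

\end{document}
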